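\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\vol}{{\rm vol}}
\newcommand{\voct}{{v_{\rm oct}}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[The volume conjecture for virtual links with large faces]{The volume conjecture for alternating virtual links with large faces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The volumish theorem of Champanerkar and Kofman bounds the volume of an
alternating link on a surface $F$ by coefficients of a Jones-type
polynomial. We define a Kashaev-type evaluation of the colored bracket
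of a link $K$ in $F\times I$, and prove that its exponential growth
rate is exactly the hyperbolic volume of $F\times S^1-K$, whenever $K$
has an alternating diagram whose faces are disks with at least $d_0$
sides. The constant $d_0$ is independent of the genus and the crossing
number. As a result, the theorem applies to a positive proportion of
all alternating surface link diagrams.
\end{abstract}

\maketitle

\section{Introduction}

The volume conjecture \cite{Kashaev,MM} predicts that the colored Jones
polynomials of a hyperbolic knot $K$ in $S^3$ satisfy
$$\lim_{N\to\infty}\frac{2\pi}{N}\log\big|J_N(K;e^{2\pi i/N})\big|=\vol(S^3-K).$$
Motivated by it, Dasbach and Lin \cite{DL} showed that two coefficients
of the Jones polynomial give linear bounds on the volume of an
alternating knot. Champanerkar and Kofman \cite{CK} obtained such bounds
for alternating links in a thickened surface $F\times I$, using the
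Jones-Krushkal polynomial. In both theorems the upper and lower bounds
are far apart, and one would like to recover a volume exactly from the
higher colors.

We do this for a large class of links on surfaces. Throughout, $F$ is
closed, connected and oriented. A diagram $D$ on $F$ is
\emph{cellularly embedded} if its faces are disks, and the
\emph{degree} $d_f$ of a face $f$ is its number of corners. The
Jones-Krushkal polynomial weights a state of $D$ by its homology on $F$
\cite{Krushkal}. In Section~\ref{Sec:bracket} we instead weight a state
by the Euler characteristics of its complementary regions. Coloring $K$
by the $N$--dimensional representation and taking Kashaev's root of
unity then gives an invariant $|J_N(K)|$. Let $F\times S^1$ be obtained
by identifying the two ends of $F\times I$.

\begin{theorem}\label{Thm:main}
There is an absolute constant $d_0$ with the following property. Let
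$F$ have genus $g$, and let $K$ be a link in $F\times I$ with a
cellularly embedded, checkerboard colorable diagram $D$, all of whose
faces have degree at least $d_0$. Then $F\times S^1-K$ is hyperbolic,
and for some $C_K>0$,
$$|J_N(K)|\ \sim\ C_K\,N^{1-g}\exp\Big(\frac{N}{2\pi}\vol(F\times S^1-K)\Big)
\qquad\text{as } N\to\infty.$$
In particular, $\frac{2\pi}{N}\log|J_N(K)|$ converges to $\vol(F\times S^1-K)$.
\end{theorem}

We prove Theorem~\ref{Thm:main} in Section~\ref{Sec:asymptotics}.
Cellularly embedded alternating diagrams are checkerboard colorable, so
for them the only hypothesis is on the degrees. Since $d_0$ does not
depend on $D$, this hypothesis holds for a positive proportion of the
alternating diagrams with $c$ crossings as $c\to\infty$; see
Proposition~\ref{Prop:proportion}.

The volume in \cite{CK} is that of $F\times I-K$ with totally geodesic
boundary. The same limit determines it up to a factor close to $1$.
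Below, $\voct$ is the volume of the regular ideal octahedron.

\begin{corollary}\label{Cor:geodesic}
Suppose that $D$ is also twist-reduced and weakly generalized
alternating, as in \cite{KP}, and that its faces have degree at least
$d\geq d_0$. Let $L=\lim\frac{2\pi}{N}\log|J_N(K)|$. Then
$$\Big(1-\frac3d\Big)L\ \leq\ \vol(F\times I-K)\ \leq\ L.$$
\end{corollary}

The proof of Theorem~\ref{Thm:main} rests on two facts. (1) The
invariant has a state sum whose summand is an odd holomorphic function
of each face variable (Theorem~\ref{Thm:statesum}). The largest terms of
this sum grow faster than the volume predicts, and oddness cancels them
exactly. (2) The remaining errors can be estimated one crossing at a
time, by comparing the potential function with its tangent plane at the
geometric critical point. This makes $d_0$ independent of $D$.

We emphasize the limits of the result. We do not compute $d_0$, and the
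hypothesis forces $g\geq2$. Nothing is proved here about links in $S^3$.

\subsection*{Virtual links}

A virtual link has a representative of minimal genus, which is unique up
to diffeomorphism \cite{Kuperberg}. Computing $|J_N|$ on this
representative gives an invariant of the virtual link. The links in
Theorem~\ref{Thm:main} have minimal genus, because a destabilizing
annulus would close up to an essential torus in $F\times S^1-K$. So the
theorem is also a statement about virtual links.

\subsection*{Related results}

Boninger \cite{Boninger} stated a volume conjecture for links in the
thickened torus, and proved it for the $2\times2$ square weave.

Our height functions come from the shadow state sums of Kirillov,
Reshetikhin and Turaev \cite{KR,Turaev}. The idea of using non-integral
colors at Kashaev's root of unity is taken from \cite{CM,CGP}. We expect
that $J_N$ is closely related to the invariant of \cite{CGP} for
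$F\times S^1$, but we do not use this.

Geometrically, $F\times S^1-K$ is a Dehn filling of one of the
fundamental shadow link complements of Costantino and Thurston
\cite{CT}. Costantino \cite{Costantino} proved a volume conjecture for
the unfilled links. At the different root of unity used in the
conjecture of Chen and Yang \cite{CY}, Wong and Yang \cite{WY} treat
small cone angles, and Shen \cite{Shen} treats long integral fillings.
Meng, Wu, Yang and Yang \cite{MWYY} treat fillings whose volume is
sufficiently close to that of a given shadow link complement. Their weak
reflection symmetry of $6j$--symbols plays the role of fact (1). In our
setting the volume lost in the filling can be arbitrarily large, which
is why fact (2) is needed. The general scheme of converting sums to
saddle point integrals is due to Kashaev \cite{Kashaev} and Ohtsuki
\cite{Ohtsuki}.

\section{The height bracket}\label{Sec:bracket}

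Fix $N\geq2$, and let
$$n=N-1,\qquad \nu=n/2,\qquad A=e^{\pi i/2N},\qquad \{w\}=2\sin(\pi w/N).$$
For $h\in\frac12+\Z$, let $\Delta(h)=(-1)^{h+1/2}\{h\}$, which is never zero.

\begin{definition}\label{Def:bracket}
Let $S$ be a collection of disjoint simple closed curves on $F$. A
\emph{height function} assigns $h(R)\in\frac12+\Z$ to each component $R$
of $F-S$, so that the heights on the two sides of each curve differ by
$\pm1$. Define
$$\langle S\rangle=\sum_h\ \prod_R\Delta(h(R))^{\chi(R)},$$
where the sum is over height functions modulo adding $N$ to all heights.
\end{definition}

The sum is finite. It is well defined because
$\Delta(h+N)=(-1)^{N+1}\Delta(h)$ and $\chi(F)$ is even. Adding a trivial
circle in a region of height $h$ multiplies the corresponding term by
$$\frac{\Delta(h+1)+\Delta(h-1)}{\Delta(h)}=-A^2-A^{-2}.$$
Hence $\langle\,\cdot\,\rangle$ is a linear functional on the Kauffman
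bracket skein module of $F\times I$.

\begin{definition}
Let $J_N(K)$ be the bracket of $K$ with every component replaced by $n$
parallel strands carrying the Jones-Wenzl idempotent.
\end{definition}

The idempotent exists since $\{1\},\dots,\{n\}$ are non-zero. A change
of framing multiplies $J_N(K)$ by a root of unity, so $|J_N(K)|$ is
invariant under isotopy and under diffeomorphisms of $F$.

We will need the factorial $\{k\}!=\{1\}\cdots\{k\}$ for complex
arguments. Set $\{w\}!=\sqrt N/S_2(w+1)$, where $S_2$ is the double sine
function with periods $1$ and $N$ \cite{KK}. This is meromorphic, with
poles at the negative integers and zeros at the integers $\geq N$. It
satisfies $\{0\}!=1$ and
\begin{equation}\label{Eqn:factorial}
\{w\}!=\{w\}\{w-1\}!,\qquad \{w\}!\,\{n-w\}!=N,\qquad \{w+N\}!=s(w)\{w\}!,
\end{equation}
where $s(w)=-2\sin\pi w$. Note that $s(w)=2(-1)^{w+1/2}$ for
$w\in\frac12+\Z$.

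Let $D$ be a cellularly embedded, checkerboard colored diagram with $c$
crossings. At a crossing $\kappa$, number the four corners cyclically so
that corners $1$ and $3$ are shaded. A subscript $1,\dots,4$ refers to
the face at that corner. Let $\varepsilon_\kappa=\pm1$ record whether the
$A$--smoothing separates or joins the shaded corners.

\begin{definition}\label{Def:labeling}
A \emph{labeling} assigns a number $X_f\in\frac14+\frac12\Z$ to each face
and a number $z_\kappa$ to each crossing, subject to two conditions at
every crossing. First, $|X_j-X_{j+1}|\leq\nu$ for $j$ mod $4$. Second,
with $z=z_\kappa$ and $z'=\nu-z$, the numbers
$$z-X_1,\qquad z'+X_2,\qquad z-X_3,\qquad z'+X_4$$
are non-negative integers. The \emph{weight} of the crossing is
$$w_\kappa=\frac{\exp\big(\varepsilon_\kappa\pi i\,(X_1^2-X_2^2+X_3^2-X_4^2)/N\big)}
{\prod_{j=1,3}\{z+X_j\}!\,\{z-X_j\}!\ \prod_{j=2,4}\{z'+X_j\}!\,\{z'-X_j\}!}.$$
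\end{definition}

As a meromorphic function, $w_\kappa$ is even in each $X_j$.

Now add $N/2$ to all the labels. By \eqref{Eqn:factorial}, the denominator
of $w_\kappa$ is multiplied by $(-1)^{X_1-X_3}(-1)^{X_2-X_4}$. The
numerator is multiplied by $(-1)^{X_1-X_2+X_3-X_4}$. Since
$2(X_3-X_4)\equiv n$ mod $2$,
\begin{equation}\label{Eqn:shift}
w_\kappa(z+N/2,\,X+N/2)=(-1)^n\,w_\kappa(z,X).
\end{equation}

\begin{theorem}\label{Thm:statesum}
Summing over labelings modulo adding $N/2$ to all labels,
$$J_N(K)=\Big(\frac{(-1)^NN^3}{2}\Big)^{c}\ \sum\ \prod_f\Delta(N+2X_f)\prod_\kappa w_\kappa.$$
The total contribution of the labelings with given $(X_f)$ is unchanged
if all the $X_f$ are replaced by $-X_f$.
\end{theorem}

\begin{proof}
Choose a point in each face, away from the cable of $D$. We compute the
part of $J_N(K)$ in which these points have prescribed heights
$h_f=N+2X_f$. Heights of adjacent faces differ by at most $n$, and their
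difference is congruent to $n$ mod $2$. Since $\Delta(2N-h)=\Delta(h)$,
this part is unchanged by $X\mapsto-X$, which will give the last claim.

\emph{Step 1: the shadow formula.}
For the moment let $A$ be generic, with $\{w\}=(A^{2w}-A^{-2w})/i$. Let
the heights lie in $\alpha+\Z$ for a large even integer $\alpha$, and let
$\Delta(h)=(-1)^{h-\alpha-1}\{h\}$. The height sum is then the shadow
state sum, in which height $h$ means color $h-1$. By \cite{KR,Turaev}, the
part we want is a product of $\Delta(h_f)$ over the faces, of inverse theta
networks over the edges, and of tetrahedral networks and twist factors over
the crossings. The twist factor is
$$t=(-1)^{(h_1-h_2+h_3-h_4)/2}A^{\varepsilon_\kappa(h_1^2-h_2^2+h_3^2-h_4^2)/2}.$$

For an edge between heights $h$ and $h'$, let $T=\frac{n+h+h'}{2}-1$ and
$$P=\{T-n\}!\,\big\{\tfrac{n+h-h'}2\big\}!\,\big\{\tfrac{n-h+h'}2\big\}!.$$
At a crossing, let $T_j,P_j$ belong to the edge between corners $j$ and
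$j+1$, and let
$$Q_0=\tfrac{h_1+h_2+h_3+h_4}{2}-2,\qquad Q_1=n-1+\tfrac{h_1+h_3}2,\qquad
Q_2=n-1+\tfrac{h_2+h_4}2.$$
By \cite{MV}, the theta and tetrahedral networks are
$$\frac{(-1)^{T-\alpha}\{T+1\}!\,P}{\{n\}!\,\{h-1\}!\,\{h'-1\}!}
\qquad\text{and}\qquad
\frac{P_1P_2P_3P_4}{\{n\}!^2\prod_j\{h_j-1\}!}\ U,$$
where
$$U=\sum_r\frac{(-1)^{r-\alpha}\{r+1\}!}
{\{Q_0-r\}!\,\{Q_1-r\}!\,\{Q_2-r\}!\,\prod_{j}\{r-T_j\}!}.$$
(Our $\Delta$ and these two networks are each $\{1\}$ times the usual ones.
This multiplies both sides of the shadow formula by $\{1\}^{\chi(F)}$.)
After cancellation, the product is
\begin{equation}\label{Eqn:shadow}
\prod_{\rm faces}\Delta(h_f)\prod_{\rm edges}\frac{(-1)^{T-\alpha}P}{\{T+1\}!}
\prod_{\rm crossings}t\,U.
\end{equation}

For fixed integers $h_f-\alpha$, both the height sum and
\eqref{Eqn:shadow} are rational functions of $A$ and $A^\alpha$. Their
denominators involve only $\{1\},\dots,\{n\}$ and $\{\alpha+k\}$ with
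$k\in\Z$. They agree for all large even $\alpha$, hence identically. So we
may now put $A=e^{\pi i/2N}$ and $\alpha=\frac12$.

By \eqref{Eqn:factorial}, every edge factor becomes $(-1)^NN/2$. There are
$2c$ edges. Also $t$ becomes the numerator of $w_\kappa$. It remains to
show that $U=2N(-1)^N\sum_zW_z$, where $1/W_z$ is the denominator of
$w_\kappa$.

\emph{Step 2: a transformation of $U$.}
Both sides are symmetric under $1\leftrightarrow3$ and under
$2\leftrightarrow4$, so assume $X_1\geq X_3$ and $X_2\geq X_4$. Write
$(w)_m=\{w\}\{w+1\}\cdots\{w+m-1\}$, and set $k=\nu+X_4-X_1$ and
\begin{align*}
a_1&=N+\nu+1+X_1+X_2, & b_1&=1+X_1-X_3,\\
a_2&=-\nu-X_3-X_4, & b_2&=1+X_2-X_4,\\
a_3&=-\nu+X_2-X_3, & b_3&=1+X_1+X_2-X_3-X_4.
\end{align*}
With $r=T_1+m$, we get
$$U=\frac{(-1)^{T_1-1/2}\{a_1-1\}!}{\{-a_2\}!\,\{-a_3\}!\,\{k\}!\,\prod_j\{b_j-1\}!}\
\sum_{m=0}^k\frac{(-k)_m(a_1)_m(a_2)_m(a_3)_m}{(1)_m(b_1)_m(b_2)_m(b_3)_m}.$$
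No denominator vanishes, since $b_j-1+k\leq n$ for each $j$. The series is
balanced: $\sum b_j=\sum a_j+1-k$. By Sears' transformation
\cite[(III.15)]{GR}, the sum over $m$ equals
$$\frac{(b_2')_k(b_3')_k}{(b_2)_k(b_3)_k}\ \sum_{m=0}^k
\frac{(-k)_m(a_1)_m(b_1-a_2)_m(b_1-a_3)_m}{(1)_m(b_1)_m(b_2')_m(b_3')_m},$$
where $b_j'=1+a_1-b_j-k$. Thus $b_2'=N+1+2X_1$ and $b_3'=N+1+X_1+X_3$.

Put $z=X_1+m$. Since $\{N-w\}=\{w\}$, we have
$(b_1-a_3)_m=\{b_2-1+k\}!/\{z'+X_2\}!$, which vanishes if $z'+X_2<0$. Also
$(-k)_m=(-1)^m\{k\}!/\{z'+X_4\}!$. Therefore
\begin{multline*}
U=(-1)^{T_1-1/2}\,\frac{\{b_2'-1+k\}!}{\{b_1-a_2-1\}!}\cdot
\frac{\{b_3'-1+k\}!}{\{-a_2\}!}\cdot\frac{1}{\{-a_3\}!\,\{b_3-1+k\}!}\\
\times\sum_z\frac{(-1)^{z-X_1}\,\{N+\nu+z+X_2\}!\,\{\nu+z+X_4\}!}
{\{z'+X_2\}!\,\{z'+X_4\}!\,\prod_{j=1,3}\{z-X_j\}!\,\{N+z+X_j\}!}.
\end{multline*}
By \eqref{Eqn:factorial}, the three fractions in front equal
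$s(\nu+X_1+X_4)$, $s(\nu+X_3+X_4)$ and $1/N$. Moreover
$\{\nu+z+X_j\}!=N/\{z'-X_j\}!$. Hence $U=N\sum_z\sigma_zW_z$, where
$$\sigma_z=(-1)^{T_1-1/2+z-X_1}\,
\frac{s(\nu+X_1+X_4)\,s(\nu+X_3+X_4)\,s(\nu+z+X_2)}{s(z+X_1)\,s(z+X_3)}.$$
All five arguments of $s$ lie in $\frac12+\Z$, and $T_1=n+\nu+X_1+X_2$.
Adding exponents gives $\sigma_z=2(-1)^{3n+2X_2+2X_4}$. Since $2X_2+2X_4$ is
odd, $\sigma_z=2(-1)^N$.
\end{proof}

\section{The potential function}\label{Sec:potential}

Let $\Lambda(\xi)=-\int_0^\xi\log|2\sin t|\,dt$ be the Lobachevsky
function. Its restriction to $(0,\pi)$ extends holomorphically to the strip
$0<\Re\xi<\pi$. With $\zeta'=\frac\pi2-\zeta$, define
\begin{multline*}
G(\zeta,x_1,\dots,x_4)=\sum_{j=1,3}\big(\Lambda(\zeta+x_j)+\Lambda(\zeta-x_j)\big)\\
+\sum_{j=2,4}\big(\Lambda(\zeta'+x_j)+\Lambda(\zeta'-x_j)\big).
\end{multline*}
We call $(\frac\pi4,0,0,0,0)$ the \emph{center}. It is a critical point of
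$G$, with value $8\Lambda(\frac\pi4)=\voct$ and Hessian
${\rm diag}(-8,-2,-2,-2,-2)$.

\begin{lemma}\label{Lem:max}
Consider the real points with $|x_j-x_{j+1}|\leq\frac\pi2$ at which
$\zeta-x_1$, $\zeta'+x_2$, $\zeta-x_3$ and $\zeta'+x_4$ are non-negative.
On this set $G\leq\voct$. Equality holds only at the translates of the
center by integer multiples of $\frac\pi2(1,1,1,1,1)$.
\end{lemma}

\begin{proof}
The translation preserves $G$ and the set, so assume
$0\leq\zeta\leq\frac\pi2$. The derivative of
$\Lambda(\zeta+x)+\Lambda(\zeta-x)$ in $x$ has the sign of
$-\sin2\zeta\sin2x$. So $G\leq4\Lambda(\zeta)+4\Lambda(\zeta')\leq\voct$.
Equality forces $\zeta=\frac\pi4$ and $x_j\in\pi\Z$. The four non-negative
numbers in the statement are at most $\pi$, so then each $x_j=0$.
\end{proof}

Take a variable $\zeta_\kappa$ for each crossing and $x_f$ for each face,
and write $y=(\zeta,x)$. Define
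\begin{align*}
\Phi_\kappa&=G(\zeta_\kappa,x_1,\dots,x_4)+i\varepsilon_\kappa(x_1^2-x_2^2+x_3^2-x_4^2),\\
\Phi&=\sum_\kappa\Phi_\kappa+2\pi i\sum_fx_f.
\end{align*}
The imaginary quadratic terms add up to $i\sum_fp_fx_f^2$, where $p_f$ is a
sum of signs over the corners of $f$. So $|p_f|\leq d_f$, with equality for
alternating diagrams.

\begin{lemma}\label{Lem:critical}
If $d_0$ is larger than some absolute constant and all $d_f\geq d_0$, then
$\Phi$ has a critical point $y^*$ with
$$|\zeta^*_\kappa-\tfrac\pi4|\leq4/d_0,\qquad |x_f^*|\leq4/d_f,\qquad \Im x_f^*>0.$$
\end{lemma}

\begin{proof}
Let $r$ be the distance to the center in the sup norm. Then
$\partial_\zeta G=-8(\zeta-\frac\pi4)+O(r^2)$. Since $G$ is even in $x_j$,
also $\partial_{x_j}G=-2x_j(1+O(r))$. So the critical point equations take
the form
$$\zeta_\kappa=\tfrac\pi4+O(r^2),\qquad x_f=\frac{\pi i}{d_f(1+O(r))-ip_f},$$
where the error terms are holomorphic and the constants are absolute. For
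large $d_0$, the right sides define a contraction of the ball $r\leq4/d_0$.
Its fixed point has the stated properties.
\end{proof}

\begin{proposition}\label{Prop:volume}
If $d_0$ is larger than some absolute constant, then $F\times S^1-K$ is
hyperbolic, with volume $2\Re\Phi(y^*)<2c\,\voct$.
\end{proposition}

\begin{proof}
\emph{The drilled manifold.}
Remove from $F\times S^1-K$ one circle fiber $\lambda_f$ over each face,
and call the result $M_0$. Over each edge of the graph dual to $D$ lies a
thrice-punctured sphere in $M_0$. These spheres cut $M_0$ into $c$ copies
of a block $B$. By \cite[Section~3]{CT}, $B$ is the double of a regular
ideal octahedron along four alternate faces. So $M_0$ is hyperbolic, with
volume $2c\,\voct$.

Each corner of $f$ contributes to the cusp of $\lambda_f$ an annulus made
of two unit squares, whose core is a fiber. A level surface
$F\times\{{\rm pt}\}$ disjoint from $K$ meets $B$ in an equatorial square of
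one octahedron. It crosses each annulus along a diagonal of a square, in a
sense which alternates around the crossing. So the meridian of $\lambda_f$
is $\mu_f\pm\frac{p_f}2\lambda_f$, where $\mu_f$ is the real homology class
of length $d_f$ orthogonal to the fiber. (This is the gleam rule of
\cite{Turaev,CT}.) We orient $\mu_f$ so that its translation divided by
that of $\lambda_f$ has positive imaginary part. The sign $\pm$ is then the
same for all faces. Replacing all $p_f$ by $-p_f$ and $(\zeta,x)$ by
$(\bar\zeta,-\bar x)$ conjugates $\Phi$, so we may assume the sign is $+$.

\emph{Deformations of uniform size.}
Divide each octahedron into four ideal tetrahedra. Apply Thurston's
deformation theorem \cite{Thurston,NZ} to the double of $B$, which is one
fixed manifold. It gives an absolute $r_0>0$ with the following property.
For $|x_1|,\dots,|x_4|<r_0$, the tetrahedra of $B$ have positively oriented
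shapes, holomorphic in the $x_j$, which solve the interior edge equations.
For these shapes, the four fibers have logarithmic holonomy $4ix_j$, and
the two meridians of $K$ have logarithmic holonomy $0$.

These shapes fit together in $M_0$. Indeed, consider the three edges of a
boundary sphere of $B$, with total complex angles $\pi i+\Theta_j$ inside
$B$. The sums $\Theta_j+\Theta_k$ are the logarithmic holonomies of the
three peripheral curves of this sphere, oriented as boundaries of the cusp
annuli of $B$, up to a fixed sign. The adjacent block induces the opposite
orientations, so its angles are $\pi i-\Theta_j$.

Thus for all $x$ with $\max|x_f|<r_0$, we obtain a hyperbolic structure on
$M_0$, complete along $K$, in which $\lambda_f$ has logarithmic holonomy
$u_f=4ix_f$. Let $v_f(x)$ be the logarithmic holonomy of $\mu_f$.

\emph{The holonomy of $\mu_f$.}
Let $V_0(x_1,\dots,x_4)$ be the critical value of $G$ in $\zeta$ near the
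center. After shrinking $r_0$, it is holomorphic for $|x_j|<r_0$. Let
$V(x)$ be the sum of $V_0$ over all crossings. We claim that
\begin{equation}\label{Eqn:v}
v_f=\partial V/\partial x_f.
\end{equation}
By analytic continuation, it suffices to prove this for small positive real
$x_f$. In this case the structure can be described directly, as in
\cite{WY}. Each block is the double of a truncated hyperideal tetrahedron,
with dihedral angles $2x_1,\dots,2x_4$ along a $4$--cycle of edges and $0$
on the other two. The edge $j$ has a length $\ell_j$. The class $\mu_f$
runs along these edges, so $v_f=-\sum\ell_j$, summed over the corners of
$f$. The sign is fixed by $\Im(v_f/u_f)>0$. With $\gamma_j=\cos2x_j$, the
cosine law for truncated tetrahedra \cite{FP} reads
$$\cosh\ell_1=\frac{\gamma_1+\gamma_2+\gamma_4+\gamma_1\gamma_2\gamma_4+\gamma_3(1-\gamma_1^2)}
{(\gamma_1+\gamma_2)(\gamma_1+\gamma_4)}.$$

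On the other hand, with $\tau=\cos2\zeta$, the equation $\partial_\zeta G=0$
says that $(\gamma_1-\tau)(\gamma_3-\tau)=(\gamma_2+\tau)(\gamma_4+\tau)$.
So $\tau=(\gamma_1\gamma_3-\gamma_2\gamma_4)/\sum\gamma_j$. Now
$$\frac{\partial V_0}{\partial x_1}=\log\frac{\sin(\zeta-x_1)}{\sin(\zeta+x_1)}<0,
\qquad
\cosh\frac{\partial V_0}{\partial x_1}=\frac{1-\tau\gamma_1}{\gamma_1-\tau}=\cosh\ell_1.$$
The other corners are symmetric. This proves \eqref{Eqn:v}.

\emph{The volume.}
Along the deformation space, the volume has differential
$\frac12\sum_f(\Re v_f\,d\Im u_f-\Re u_f\,d\Im v_f)$ by \cite{NZ}. By
\eqref{Eqn:v}, this is also the differential of
\begin{equation}\label{Eqn:vol}
2\Re V+2\sum_f\Im x_f\,\Im v_f.
\end{equation}
Both functions equal $2c\,\voct$ at $x=0$, so \eqref{Eqn:vol} is the volume.

For large $d_0$, the point $x^*$ lies in our polydisk. The equation
$\partial\Phi/\partial x_f=0$ says that $v_f+\frac{p_f}2u_f=-2\pi i$. This
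is the Dehn filling equation for the meridian of $\lambda_f$. Since all
tetrahedra are positively oriented, the completion is the complete
hyperbolic structure on $F\times S^1-K$ \cite{Thurston}. Substituting
$\Im v_f=-2p_f\Re x_f-2\pi$ into \eqref{Eqn:vol} gives $2\Re\Phi(y^*)$. The
inequality holds because Dehn filling decreases volume.
\end{proof}

\section{Asymptotics of the state sum}\label{Sec:asymptotics}

We use two estimates for the factorial. For $w$ with
$\xi=\pi(w+\frac12)/N$ in the strip $0<\Re\xi<\pi$, the integral formula for
the double sine function reads
$$\log\frac{\{w\}!}{\sqrt N}=\int_0^\infty\Big(\frac{\sinh((\pi-2\xi)t)}
{2\sinh(\pi t)\sinh(\pi t/N)}-\frac{N(\pi-2\xi)}{2\pi^2t}\Big)\frac{dt}t.$$
Since $1/\sinh(\pi t/N)=N/\pi t+O(t/N)$, this is
$-\frac N\pi\Lambda(\xi)+O(1/N)$. It follows that, uniformly for $\xi$ in
compact subsets of the strip,
\begin{equation}\label{Eqn:fine}
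\{n\xi/\pi\}!=\sqrt N\,\big(a(\xi)+o(1)\big)\,e^{-n\Lambda(\xi)/\pi},
\end{equation}
with $a$ holomorphic and nowhere zero. Next, let $w$ be an integer in
$[0,n]$, or an element of $\frac12+\Z$ of size $O(N)$. Comparing
$\sum\log|\{w-j\}|$ with an integral gives
\begin{equation}\label{Eqn:crude}
\log|\{w\}!|=-\tfrac n\pi\Lambda(\pi w/n)+O(\log N).
\end{equation}

\begin{proof}[{\bf Proof of Theorem~\ref{Thm:main}}]
\emph{Choice of constants.}
Choose an absolute constant $0<\eta<\frac1{10}$ so that, on the polydisk
$\Omega$ of radius $2\eta$ about the center, the Hessian of $G$ is within
$\frac1{10}$ of its central value in operator norm. Let $\rho=\eta/20$. The
set in Lemma~\ref{Lem:max} is compact modulo translation. So there is an
absolute $\delta>0$ such that $G\leq\voct-\delta$ at all its points whose
sup distance from the maxima is at least $\eta/2$.

We take $d_0$ large in terms of $\eta$ and $\delta$. In particular, we
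assume that $4/d_0<\rho$ and that Section~\ref{Sec:potential} applies. The
letter $C$ denotes absolute constants, while factors $N^{O(1)}$ may depend
on $D$.

Define the remainder at a crossing by
$$R_\kappa(y)=\Phi_\kappa(y)-\Phi_\kappa(y^*)-d\Phi_\kappa(y^*)(y-y^*).$$
Since $y^*$ is a critical point of $\Phi$,
\begin{equation}\label{Eqn:local}
\Phi(y)-\Phi(y^*)=\sum_\kappa R_\kappa(y).
\end{equation}
Suppose the five variables of $\kappa$ lie in $\Omega$, and differ from their
values at $y^*$ by the vector $a+ib$. For real numbers $a_j,b_j$ we have
$\Re\big((-1\pm i)(a_j+ib_j)^2\big)\leq-\frac34a_j^2+5b_j^2$. So Taylor's
formula gives
\begin{equation}\label{Eqn:taylor}
\Re R_\kappa\leq-\tfrac12|a|^2+6|b|^2.
\end{equation}

\emph{Grouping the labelings.}
Let $M=\lfloor\eta n/\pi\rfloor$. For $j\in\Z$, say that a face is
\emph{near $j$} if $|X_f-jN/2|\leq M$. Say that a crossing is near $j$ if
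$|z_\kappa-\lfloor n/4\rfloor-jN/2|\leq M$. A crossing is \emph{regular} if
it and its four faces are all near the same $j$. A face is \emph{regular}
if all of its crossings are regular.

Put two labelings in the same \emph{group} if they agree mod $1$, have the
same regular faces and crossings near the same integers $j$, and have equal
labels on all other faces and crossings. Modulo translation there are
$N^{O(1)}$ groups. The inequalities in Definition~\ref{Def:labeling} hold
automatically at regular crossings, and the other crossings involve no
regular label. So within a group, the regular labels range independently
over full intervals of lattice points.

Fix a group. From each face label and each regular crossing label, subtract
the multiple of $N/2$ that brings it closest to $0$ or to $n/4$,
respectively. Then rescale by $x_f=\pi X_f/n$ and
$\zeta_\kappa=\pi z_\kappa/n$. The weights of the irregular crossings are
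constant on the group. By \eqref{Eqn:shift}, the summand in
Theorem~\ref{Thm:statesum} is therefore a constant multiple of
$$\prod_{f\ {\rm regular}}\{2X_f\}\prod_{\kappa\ {\rm regular}}w_\kappa.$$
This is holomorphic in the regular labels, and odd in each regular $X_f$.
By \eqref{Eqn:fine}, uniformly on $\Omega$,
\begin{equation}\label{Eqn:weight}
w_\kappa=N^{-4}\big(a_\kappa+o(1)\big)e^{n\Phi_\kappa/\pi},
\end{equation}
with $a_\kappa$ holomorphic and nowhere zero.

\emph{From sums to integrals.}
The label of a regular face runs over the points of $\frac14+\Z$, or of
$-\frac14+\Z$, in $[-M,M]$. The residues of $1/\cos2\pi X$ on these two
lattices are opposite. So for an odd holomorphic function $\varphi$, the
residue theorem and the symmetry $X\mapsto-X$ give
$$\sum\varphi(X)=\pm i\int\frac{\varphi(X)\,dX}{\cos2\pi X}.$$
Here the path is the upper half of the boundary of the rectangle
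$|\Re X|\leq M$, $|\Im x|\leq\Im x_f^*$. On this path
$|\cos2\pi X|^{-1}\leq4|e^{2\pi iX}|$ for large $N$. We call its top side
the \emph{main segment}. There the kernel is $(2+o(1))e^{2\pi iX}$, which
accounts for the term $2\pi ix_f$ in $\Phi$.

The label of a regular crossing runs over the points of a lattice $z_0+\Z$,
with $z_0=\pm\frac14$, in an interval with integer endpoints. Write this sum
as an integral against $1/(e^{2\pi i(z-z_0)}-1)$, around the rectangle over
that interval with $|\Im\zeta|\leq\rho$. The kernel is bounded on the
vertical sides. It is $O(e^{-2\rho n})$ on the bottom side and
$-1+O(e^{-2\rho n})$ on the top side. By Cauchy's theorem, move the integral
of the term $-1$ to the \emph{main segment} $\Im\zeta=\Im\zeta_\kappa^*$. So
the sum equals the integral over the main segment, plus integrals with
bounded kernels over the vertical sides, plus integrals with kernels
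$O(e^{-2\rho n})$ over the horizontal sides.

Applying these formulas to every regular label, we express the sum over the
group as a sum of integrals over products of segments. The number of these
integrals is bounded in terms of $D$.

\emph{The error terms.}
We bound each integrand by $N^{O(1)}\exp\big(\frac n\pi(\Re\Phi(y^*)+E)\big)$,
and compute $E$ as a sum of local terms using \eqref{Eqn:local}. For an
irregular face $x_f$ is real, so including the term $2\pi ix_f$ does not
change the modulus. For an irregular crossing, \eqref{Eqn:crude} allows us to
replace $\Re\Phi_\kappa(y)$ by $\voct-\delta$. At regular crossings, we use
\eqref{Eqn:taylor} and assign its terms to the individual variables. The
contributions to $E$ are as follows.
\begin{enumerate}
\item[(a)] A regular label on its main segment contributes at most $0$.
\item[(b)] A regular crossing label contributes at most
$-\eta^2/8+24\rho^2<0$ on a vertical side. On a horizontal side, including
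the kernel, it contributes at most $24\rho^2-2\pi\rho<0$.
\item[(c)] A regular face label on a vertical side contributes at most
$d_f(-\eta^2/8+6\rho^2)<0$.
\item[(d)] An irregular face contributes at most
$6d_f|x_f^*|^2\leq96/d_0$ through its corners at regular crossings.
\item[(e)] An irregular crossing contributes at most $-\delta+C/d_0$. This
holds because $\partial_\zeta\Phi_\kappa(y^*)=0$, the $x_f$ are bounded, and
both $\Phi_\kappa(y^*)-\voct$ and $d\Phi_\kappa(y^*)$ are at most $C/d_0$ in
size.
\end{enumerate}
Every irregular face meets an irregular crossing, and a crossing meets at
most four faces. So (d) and (e) together contribute at most $-\delta+C/d_0$
per irregular crossing. We fix $d_0$ so that this is less than $-\delta/2$.
This choice does not depend on $D$.

Consequently $E$ is less than a fixed negative constant, unless every
crossing is regular and every label lies on its main segment. All other
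integrals, summed over all groups, are exponentially smaller than
$e^{n\Re\Phi(y^*)/\pi}$.

\emph{The main term.}
If every crossing is regular, then all labels are near the same $j$, since
$D$ is connected. After translation, $j=0$. There are two such groups,
according to whether the shaded faces have labels in $\frac14+\Z$ or in
$-\frac14+\Z$.

For each of these two residues, consider all labelings whose faces are all
near $0$. The map $X\mapsto-X$ exchanges the two sets of face labels, so the
two totals are equal by Theorem~\ref{Thm:statesum}. Each total consists of
one of our two groups, together with groups that we have already discarded.
So the two main terms agree up to an exponentially smaller error, and do not
cancel.

By \eqref{Eqn:weight}, each main term is a constant of modulus one times
$$N^{-c}\Big(\frac n\pi\Big)^{c+m}\int\big(a(y)+o(1)\big)\,e^{n\Phi(y)/\pi}\,dy.$$
Here $m$ is the number of faces, and the integral is over the product of the
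main segments. The amplitude $a$ is a non-zero constant times
$\prod_\kappa a_\kappa\prod_f\sin2x_f$. So $a(y^*)\neq0$ by
Lemma~\ref{Lem:critical}.

The critical point $y^*$ is interior to the domain of integration. By
\eqref{Eqn:local} and \eqref{Eqn:taylor}, on this domain
$\Re\Phi(y)\leq\Re\Phi(y^*)-\frac12|y-y^*|^2$. By Laplace's method, the
integral is asymptotic to a non-zero constant times
$n^{-(c+m)/2}e^{n\Phi(y^*)/\pi}$. Since $m-c=\chi(F)=2-2g$, we obtain
$$|J_N(K)|\sim C_K\,N^{1-g}\,e^{N\Re\Phi(y^*)/\pi}.$$
The theorem now follows from Proposition~\ref{Prop:volume}.
\end{proof}

\begin{proof}[{\bf Proof of Corollary~\ref{Cor:geodesic}}]
Cutting $F\times S^1-K$ along an incompressible level surface gives
$F\times I-K$. By \cite[Theorem~9.1]{AST}, the volume before cutting is at
least the volume with geodesic boundary after cutting. This is the upper
bound.

Since $D$ has no bigons, its twist number is $c$. It has $m\leq4c/d$ faces.
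By \cite{HP} and \cite[Theorem~1.4]{KP},
$$\vol(F\times I-K)\ \geq\ \frac\voct2\big(c-3\chi(F)\big)\ \geq\ 2c\,\voct\Big(1-\frac3d\Big).$$
Finally, $L<2c\,\voct$ by Proposition~\ref{Prop:volume}.
\end{proof}

Theorem~\ref{Thm:statesum} makes no assumption on the degrees, which
suggests the following.

\begin{question}
Does the limit in Theorem~\ref{Thm:main} hold for every checkerboard
colorable link $K$ such that $F\times S^1-K$ is hyperbolic?
\end{question}

\section{Examples}

\subsection*{Example 1}
We check the normalization in Theorem~\ref{Thm:statesum}. Let $N=2$, and let
$D$ be the one-crossing diagram on the sphere. Give its two lobes the heights
$h+1$ and $h-1$, and give the outer face the height $h=2+2X$. Only the state
with two circles contributes, and it gives
$A^{\varepsilon_\kappa}\Delta(h+1)\Delta(h-1)$.

In Theorem~\ref{Thm:statesum}, the only possible crossing label is
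$z=X+\frac12$. By \eqref{Eqn:factorial},
$$\frac{N^3}{2}\,w_\kappa=\frac{4A^{\varepsilon_\kappa}}{\{1\}!\,\{2X+1\}!\,\{2X\}!\,\{-2X\}!^2}
=A^{\varepsilon_\kappa}\cos\pi X.$$
Since $\Delta(h)\cos\pi X=(-1)^{h-1/2}\sin\pi h=1$, the two answers agree.

\subsection*{Example 2}
Every connected ribbon graph is the Tait graph of a cellularly embedded
alternating diagram. The face degrees of the diagram are the vertex degrees
and the face degrees of the ribbon graph. So Theorem~\ref{Thm:main} applies
to any connected graph whose girth and minimum degree are at least $d_0$,
with any cyclic orders at its vertices. It also applies to every ribbon graph
with one vertex, one face and genus at least $d_0/4$.

\subsection*{Example 3}
Fix a pairing $\iota$ of $2c$ half-edges. A ribbon graph with these labeled
edges is a permutation $\sigma$ of the half-edges. Its vertices are the cycles
of $\sigma$, and its faces are the cycles of $\sigma\iota$. So a uniformly
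random $\sigma$ gives a uniformly random labeled alternating diagram with $c$
crossings.

\begin{proposition}\label{Prop:proportion}
As $c\to\infty$, the probability that this diagram satisfies the hypotheses of
Theorem~\ref{Thm:main} tends to $\exp\big(-2\sum_{k<d_0}1/k\big)>0$.
\end{proposition}

\begin{proof}
The graph is disconnected with probability at most
$\sum_{0<j<c}\binom cj/\binom{2c}{2j}$, which tends to $0$.

We compute the joint factorial moments of the numbers of $k$--cycles of
$\sigma$ and of $\sigma\iota$, for $k<d_0$. Suppose a configuration of distinct
cycles involves $e$ edges and prescribes $l$ values of $\sigma$. It has
$O(c^e)$ placements, each of probability $(1+o(1))(2c)^{-l}$. Every edge
involved occurs at least twice among the arguments and images of the prescribed
values. So $l\geq e$, with equality only if no edge is visited twice by the
cycles. Only these configurations contribute in the limit, and each $k$--cycle
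in them contributes a factor $1/k$. Hence the cycle counts converge to
independent Poisson variables with means $1/k$, and the claim follows.
\end{proof}

\end{document}
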